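\documentclass{amsart}
\usepackage{amssymb,amsmath}

\title[Entry permutations and the Brown measure]{Entry permutations and convergence to the Brown measure for Gaussian random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{claim}{}[section]
\newtheorem{defn}[claim]{Definition}
\newtheorem{thm}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{remark}[claim]{Remark}
\newtheorem{cor}[claim]{Corollary}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\begin{abstract}
We prove that the eigenvalue distribution of any noncommutative polynomial in a Gaussian random matrix, its partial transpose and its image under the mixing map converges almost surely to the Brown measure predicted by free independence. This follows from a theorem on correlated Gaussian matrices which replaces independence by an expansion property of the covariance. An example shows that the theorem fails without expansion.
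\end{abstract}

\maketitle

\section{Introduction}

Rearranging the entries of one random matrix can produce a free family. Mingo and Popa \cite{MP} discovered this for the transpose, and Popa \cite{Popa} gave combinatorial conditions under which several entry permutations of a Gaussian matrix $G$ are asymptotically free; see also \cite{MPS}. These conditions cover the partial transpose $G^\Gamma$ of quantum information theory \cite{Aub} and the mixing map of \cite{MLZ}. Such results concern moments. They give the limiting spectrum of self-adjoint polynomials, but do not locate the eigenvalues of a matrix as simple as $GG^\Gamma$. For a non-normal polynomial the natural candidate is the Brown measure \cite{Brown} of the free limit. The Brown measure is not a continuous function of the moments, and the difficulty is to exclude very small singular values (see \cite{BC,Sn}).

For \emph{independent} matrices this problem was solved recently. Cook, Guionnet and Husson \cite{CGH} treated quadratic polynomials in Ginibre matrices. Han treated all degrees \cite{Han1}, and then adjoints and non-Gaussian entries \cite{Han2}. Collins, Kitagawa, Miyagawa, Yuan and Zhong \cite{CKMYZ} treated all polynomials in GUE matrices. Alt and Kr\"uger \cite{AK} determined the eigenvalue distribution of a single matrix with decaying correlations. Entry permutations fall outside these settings, since each matrix of the family determines all the others. For general Gaussian covariances, Bandeira, Boedihardjo and van Handel \cite{BBvH} showed that a small covariance already forces free behaviour of moments and norms.

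The present paper gives a counterpart of \cite{BBvH} for the eigenvalues of non-normal polynomials. Convergence to the Brown measure holds whenever the covariance is small, isotropic and expanding, with no independence between matrices, rows or entries. It can fail if the covariance is only small and isotropic.

The proof rests on one observation. If a Gaussian matrix typically has a very small singular value, then it has an approximate kernel vector depending holomorphically on the Gaussian variables. Expansion forces this vector to move in most directions, while a bilinear identity allows at most half of them. Several tools are borrowed. We use linearization as in \cite{HT,CGH} and irreducible pencils as in \cite{HKV}. Increasing a rank by perturbation goes back to Flanders \cite{Fl} (see also \cite{IKQS}), and our change of basis is modelled on \cite{KN}.

Section 2 contains the framework and the lemmata. Section 3 contains a bound on the least singular value, Theorem \ref{thm:lsv}, and the main result, Theorem \ref{thm:main}. These are applied to entry permutations in Corollaries \ref{cor:perm} and \ref{cor:tensor}; the latter includes the three matrices of \cite[Corollary 3.7]{Popa}. Section 4 discusses the hypotheses. It gives the counterexample, an application to sparse matrices, and the cases of \cite{Popa} that remain open.

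\section{Preliminaries}

We write $[N]=\{1,\dots,N\}$. For a permutation $\sigma$ of $[N]^2$, the matrix $A^\sigma$ is defined by $[A^\sigma]_{ij}=[A]_{\sigma(i,j)}$, and $t(i,j)=(j,i)$ gives the transpose. The letter $G$ denotes an $N\times N$ GUE matrix with entries of variance $1/N$. We write $\Tr$ for the trace, $\tr$ for the normalized trace, $\|\cdot\|$ for the operator norm and $\|\cdot\|_p$ for the unnormalized Schatten norms. The orthogonal projection onto $V$ is $P_V$, and $P_V^\perp=I-P_V$. Constants $c,C>0$ may change from line to line and never depend on $N$.

Singular values are listed decreasingly, and $s_j$ means $s_{\lceil j\rceil}$ for real $j>0$. Weyl's inequality then gives
\begin{equation}\label{eq:weyl}
s_{i+j}(A+B)\le s_i(A)+s_j(B).
\end{equation}
If $Z$ has $n$ rows, $\|Z\|_2^2\ge a$ and $\|Z\|_4^4\le b$, then
\begin{equation}\label{eq:eff}
s_j(Z)^2\ge \frac{a}{2n}\qquad\text{for } j\le \frac{a^2}{4b},
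\end{equation}
because the squares of the preceding singular values add up to at most $\sqrt{jb}\le a/2$.

For an element $a$ of a tracial von Neumann algebra $(\mathfrak A,\varphi)$, let $\Delta(a)=\exp\varphi(\log|a|)$ be the Fuglede--Kadison determinant. It is multiplicative. The \emph{Brown measure} $\mu_a$ is $1/2\pi$ times the Laplacian of the subharmonic function $z\mapsto\log\Delta(a-z)$. For a matrix it is the empirical distribution of the eigenvalues.

\begin{defn}\label{def:exp}
For each $N$, let $X_1,\dots,X_r$ be centered, jointly Gaussian, Hermitian $N\times N$ matrices with $X_k^t=\epsilon_kX_k$, where the signs $\epsilon_k=\pm1$ are fixed. The family is \emph{expanding} if there is $\alpha\in(0,1]$ such that, with $\lambda=N^{-\alpha}$, the following hold for all large $N$, all $k,l\in[r]$ and all $B\in M_N(\C)$:
\begin{itemize}
\item[(i)] $E|\Tr(X_kB)|^2\le\lambda^2\|B\|_2^2$;
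\item[(ii)] $\|E[X_kX_l]-\delta_{kl}I\|\le\lambda$;
\item[(iii)] $\|E[X_kBX_l]-\delta_{kl}\tr(B)I\|_2\le\lambda\|B\|_2$.
\end{itemize}
\end{defn}

Every centered Gaussian matrix is a complex linear combination of Hermitian matrices that are symmetric or antisymmetric. For instance, $G$ is a combination of $(G+G^t)/\sqrt2$ and $(G-G^t)/\sqrt2$. Conditions (i) and (ii) say that the covariance is small and isotropic, as in \cite{BBvH}. Condition (iii) is the expansion property.

Fix an expanding family. We can write $X_k=X_k(g)$, where $g$ is a standard Gaussian vector in $\mathbb R^m$, $m\le rN^2$, and $w\mapsto X_k(w)$ is linear. We extend this map to $w\in\C^m$. Then $X_k(w)^t=\epsilon_kX_k(w)$, and (i) says that $\|X_k(w)\|_2\le\lambda|w|$.

By \cite[Section 2.1]{BBvH}, a centered Hermitian Gaussian matrix $X$ that satisfies (i) and $\|EX^2\|\le\sigma^2$ has norm at most $2\sigma+C\sqrt{\lambda\sigma}(\log N)^{3/4}+C\lambda u$ with probability at least $1-e^{-u^2}$. Hence
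\begin{equation}\label{eq:norm}
P\big(\max_k\|X_k\|>3\big)\le CN^{-2}.
\end{equation}

A fixed tuple $A=(A_1,\dots,A_r)$ of $d\times d$ matrices defines the \emph{pencil}
\[
M(w)=I+B(w),\qquad B(w)=\sum_kA_k\otimes X_k(w)=\sum_{i\le m}w_iB_i,
\]
which acts on $\C^n$, $n=dN$. We identify a $d\times d$ matrix $q$ with $q\otimes I$ when it acts on $\C^n$. For $y\in\C^n$ and $P\in M_n(\C)$, put
\[
L_y:\C^m\to\C^n,\quad L_yw=B(w)y,\qquad \Psi(P)=\sum_iB_iPB_i^*,\qquad \langle P\rangle=(\id\otimes\tr)(P).
\]
Conditions (i) and (iii) give
\begin{equation}\label{eq:psi}
\|B(w)\|_2\le C\lambda|w|,\qquad
\Big\|\Psi(P)-\sum_kA_k\langle P\rangle A_k^*\otimes I\Big\|_2\le C\lambda\|P\|_2 .
\end{equation}
If the $A_k$ have no common kernel, then (ii) and \eqref{eq:psi} give
\begin{equation}\label{eq:L}
c|y|\le\|L_y\|_2\le C|y|,\qquad \|L_y\|\le C\lambda|y|.
\end{equation}

The first lemma is a form of the classical estimate for the logarithmic derivative of a polynomial.

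\begin{lemma}\label{lem:poly}
Let $F$ be a nonzero polynomial map of degree at most $D$ from $\C^m$ to a finite-dimensional Hilbert space, and let $K>0$. With probability at least $1-CmD^2K^{-1/2}$, where $C$ is absolute,
\[
\|F(g+h)\|\le e^{K|h|}\|F(g)\|\qquad\text{for all }h\in\C^m.
\]
\end{lemma}

\begin{proof}
If $f$ is a nonzero scalar polynomial in one variable with roots $z_j$, then
\[
E|f'(g_1)/f(g_1)|^{1/2}\le\sum_jE|g_1-z_j|^{-1/2}\le C\deg f .
\]
Apply this in the $i$-th variable to $\langle F,\xi\rangle$, where $\xi$ is an independent standard complex Gaussian vector. For fixed $g$, with probability at least $1/2$ in $\xi$ we have both $|\langle\partial_iF,\xi\rangle|\ge\|\partial_iF\|/2$ and $|\langle F,\xi\rangle|\le2\|F\|$. Therefore $E(\|\partial_iF\|/\|F\|)^{1/2}\le CD$. Summing over $i$ gives $E(\|\nabla F\|/\|F\|)^{1/2}\le CmD$.

The same bound applies to each nonzero tensor of derivatives $\nabla^jF$, in the Hilbert--Schmidt norm. By Markov's inequality, with the stated probability $\|\nabla^{j+1}F(g)\|\le K\|\nabla^jF(g)\|$ for all $j$. Taylor's formula concludes the proof.
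\end{proof}

\begin{lemma}\label{lem:random}
Let $y$ be uniform on the unit sphere of a subspace $V\subset\C^n$ of dimension $\rho$. Let $P$ and $\Pi$ be orthogonal projections on $\C^n$ and $\C^m$. Then
\[
E\|PL_y\|_2^2=\frac{\Tr(P\Psi(P_V))}{\rho},\qquad
E\|L_y\Pi\|_2^2\le\frac{C\lambda^2\Tr\Pi}{\rho},\qquad
E\|L_y\|_4^4\le C\Big(\frac1N+\frac{\lambda^2}{\rho}\Big).
\]
\end{lemma}

\begin{proof}
Let $(e_a)$ be an orthonormal basis of $V$. Then $\sum_aL_{e_a}L_{e_a}^*=\Psi(P_V)$. The matrix $T=\sum_aL_{e_a}^*L_{e_a}$ represents the quadratic form $w\mapsto\|B(w)P_V\|_2^2$. So $\|T\|\le C\lambda^2$ by \eqref{eq:psi}, and $\Tr T\le C\rho$ by (ii). The first two statements follow.

Wick's formula for a standard complex Gaussian vector in $V$ gives
\[
\rho(\rho+1)\,E\|L_y\|_4^4=\|\Psi(P_V)\|_2^2+\|T\|_2^2 .
\]
The first term is at most $C(\rho^2/N+\lambda^2\rho)$ by \eqref{eq:psi}, and the second is at most $C\lambda^2\rho$.
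\end{proof}

A tuple is \emph{irreducible} if it has no nontrivial invariant subspace. We call a tuple \emph{standard} if it has one of the forms $A$, $A\oplus A$ or $A\oplus A'$, where $A$ and $A'$ are nonzero, irreducible and not similar. By Schur's lemma, its commutant $\cC$ is $\C$, $M_2(\C)\otimes I$ or $\C\oplus\C$, respectively. Thus $\cC$ is closed under adjoints, and the invariant subspaces are exactly the ranges of the orthogonal projections in $\cC$. The matrices of a standard tuple have no common kernel, and their ranges span the whole space.

\begin{lemma}\label{lem:rigid}
Fix a standard tuple and $\theta>0$. There is $c_2>0$ such that the following holds for large $N$. Suppose that $\max_k\|X_k(x)\|\le4$, and that $V,W\subset\C^n$ have the same dimension, which is at most $3n/4$. Suppose also that $\|P_W^\perp M(x)P_V\|\le c_2$, and that $\Tr(qP_W)\ge\theta N$ for every nonzero projection $q\in\cC$. Then
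\[
\Tr\big(P_W^\perp\Psi(P_V)\big)\ge c_2N .
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence of examples with $N\to\infty$ in which $\|P_W^\perp M(x)P_V\|\to0$ and $\Tr(P_W^\perp\Psi(P_V))=o(N)$. We may assume that $\langle P_V\rangle\to a$ and $\langle P_W\rangle\to b$, where $0\le a,b\le 1$. Let $e$ and $f$ be the projections onto the ranges of $a$ and $1-b$. By \eqref{eq:psi} we have $\sum_k\Tr((1-b)A_kaA_k^*)=0$. Hence $fA_ke=0$ for all $k$, and so $fB(x)e=0$.

Both $\|(1-e)P_V\|_2^2$ and $\|P_W^\perp(1-f)\|_2^2$ are $o(N)$, and $B(x)$ is bounded. It follows that $\|P_W^\perp B(x)P_V\|_2^2=o(N)$. Since $I=M(x)-B(x)$, we obtain
\[
\|P_V-P_W\|_2^2=2\|P_W^\perp P_V\|_2^2=o(N).
\]
Thus $a=b$, and $A_k(\ran a)\subset\ker(1-a)\subset\ran a$ for all $k$.

In particular $\ran a$ is invariant, so $1-e\in\cC$. As $\Tr((1-e)b)=0$, the last hypothesis forces $e=1$. Then $\ker(1-a)$ contains the ranges of all the $A_k$, so $a=1$. This contradicts $\dim V\le3n/4$.
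\end{proof}

In the rest of this section, $N$ runs through an infinite set of integers, which we may replace by an infinite subset. A nonnegative quantity is \emph{moderate} if it is at most $N^C$ for some $C$. It is \emph{visible} if it is at least $N^{-C}$ for some $C$. It is \emph{negligible} if it is at most $N^{-C}$ for every $C$. In each case the inequality is required only for large $N$.

\begin{defn}\label{def:section}
Let $x=x_N\in\C^m$ satisfy $\max_k\|X_k(x)\|\le3+o(1)$. A \emph{kernel section} at $x$ is a holomorphic map $v$ from a ball of visible radius centered at $x$ to $\C^n$, such that $\sup|v(w)|$ is moderate and $\sup|M(w)v(w)|$ is negligible.
\end{defn}

We write $L_v$ for $L_{v(x)}$, and $D:\C^m\to\C^n$ for the derivative of $v$ at $x$. By Cauchy's estimates, on the ball of half the radius the derivatives of $v$ of any fixed order are moderate, and those of $Mv$ are negligible. In particular, on that ball,
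\begin{equation}\label{eq:taylor}
L_{v(x+h)}=L_v+L_{Dh}+O(N^C|h|^2),\qquad \|M(x)D+L_v\|\ \text{is negligible}.
\end{equation}
Suppose that $L_v$ has a visible lower bound on a subspace $\cT\subset\C^m$. By \eqref{eq:taylor}, so does $D$. Consequently
\begin{equation}\label{eq:V}
\begin{gathered}
V=D\cT\text{ has the same dimension as }\cT,\\
\text{and its unit vectors are of the form }Dh\text{ with }h\in\cT,\ |h|\le N^C.
\end{gathered}
\end{equation}

We say that a statement holds \emph{after a displacement} if, for every $C$, it holds at some base point within distance $N^{-C}$ of $x$. Under a sufficiently small displacement, kernel sections remain kernel sections, and visible singular values of $L_v$ remain visible. We shall only make a bounded number of displacements.

The next two lemmata raise the number of visible singular values of $L_v$, first to a multiple of $N$ and then to $3n/4$.

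\begin{lemma}\label{lem:small}
Suppose that the $A_k$ have no common kernel. There is $c_1>0$ such that the following holds for $0<a\le c_1$. Let $v,v_0$ be kernel sections at $x$, where either $v_0=0$ or $s_{2aN}(L_{v_0})$ is visible. If $\inf_{\gamma\in\C}|v(x)+\gamma v_0(x)|$ is visible, then after a displacement
\[
\inf_{\gamma\in\C}s_{aN}(L_{v+\gamma v_0})\quad\text{is visible.}
\]
\end{lemma}

\begin{proof}
For $\rho\le aN$, put $\tau_\rho(w)=\min_\gamma s_\rho(L_{v(w)+\gamma v_0(w)})$. If $v_0=0$, we always take $\gamma=0$. Otherwise the minimum is attained at a moderate $\gamma$, uniformly for $w$ close enough to $x$, because $s_\rho(L_{v+\gamma v_0})\ge|\gamma|s_\rho(L_{v_0})-\|L_v\|$.

By \eqref{eq:L} we have $\|L_y\|_4^4\le C\lambda^2|y|^4$ for every $y$. So $\tau_2(x)$ is visible by \eqref{eq:eff}. We shall prove that if $\rho\ge2$ and $\tau_\rho(x)$ is visible, then after a displacement so is $\tau_{\rho'}$, where
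\[
\rho'=a\min(N,\rho\lambda^{-2}).
\]
Since $\lambda^{-2}=N^{2\alpha}$, a bounded number of repetitions gives the lemma.

Replacing $v$ by some $v+\gamma v_0$, we may assume that $\tau_{\rho'}(x)=s_{\rho'}(L_v)$. Let $\cT$ be spanned by the first $\lceil\rho\rceil$ right singular vectors of $L_v$, and let $V$ be as in \eqref{eq:V}. Apply Lemma \ref{lem:random} to $V$, and then to the orthogonal complement in $V$ of the vector obtained. This gives orthonormal $y_1,y_2\in V$ with $\|L_{y_j}\|_4^4\le C(1/N+\lambda^2/\rho)$. If $c_1$ is small enough, the triangle inequality, \eqref{eq:L} and \eqref{eq:eff} show that
\begin{equation}\label{eq:plane}
s_{4\rho'}(L_y)\ge cN^{-1/2}\qquad\text{for every unit vector }y\in\operatorname{span}(y_1,y_2).
\end{equation}

Write $y_j=Dh_j$ with $h_j$ moderate. Put $x_j=x+\delta h_j$, where $\delta=N^{-p}$ and $p$ is large. The exponents $C$ below do not depend on $p$. Suppose that $\tau_{\rho'}\le\delta^2$ at each of the points $x,x_1,x_2$, and let $\gamma=\delta\kappa_j$ be the minimizer at $x_j$. By \eqref{eq:taylor},
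\[
L_{v(x_j)+\delta\kappa_jv_0(x_j)}=L_v+\delta(L_{y_j}+\kappa_jL_{v_0})+O\big(N^C\delta^2(1+|\kappa_j|)\big).
\]
So \eqref{eq:weyl} gives
\[
s_{2\rho'}(L_{y_j}+\kappa_jL_{v_0})\le N^C\delta(1+|\kappa_j|).
\]
If $v_0\ne0$, the left side is at least $|\kappa_j|N^{-C}-C$. Hence $|\kappa_j|\le N^C$ when $p$ is large.

Choose a unit vector $(\beta_1,\beta_2)$ with $\beta_1\kappa_1+\beta_2\kappa_2=0$. Another use of \eqref{eq:weyl} gives $s_{4\rho'}(L_{\beta_1y_1+\beta_2y_2})\le N^C\delta$. This contradicts \eqref{eq:plane} when $p$ is large. Thus, for each large $N$, we have $\tau_{\rho'}>\delta^2$ at one of the three points.
\end{proof}

\begin{lemma}\label{lem:large}
Let the tuple be standard, let $a>0$, and let $v$ be a kernel section. Suppose that $\inf_qs_{aN}(qL_v)$ is visible, where $q$ runs over the minimal projections of $\cC$. Then after a displacement $s_{3n/4}(L_v)$ is visible.
\end{lemma}

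\begin{proof}
The hypothesis survives small displacements. So it is enough to find $c_3>0$, depending only on the tuple and on $a$, with the following property: if $s_\rho(L_v)$ is visible, then after a displacement so is the singular value of index $\min(\rho+c_3N,3n/4)$.

Choose a visible $\tau$ that is smaller than $s_\rho(L_v)$ and than $\frac12\inf_qs_{aN}(qL_v)$. Let $\cT$ and $W$ be spanned by the right and left singular vectors of $L_v$ whose singular values are at least $\tau$. Let $\cK=\ker L_v$. Then $\dim W\ge\max(\rho,aN)$, and we may assume that $\dim W\le3n/4$. Since $\|L_v-P_WL_v\|\le\tau$, we have
\begin{equation}\label{eq:stable}
s_{aN}(qP_W)\ge\tau/\|L_v\|\ge N^{-C}\qquad\text{for every minimal projection }q\in\cC.
\end{equation}

We first change the basis. For $H\in\cC$ with $H\ge I$, consider
\[
\psi(H)=\log\det\big(P_WH|_W\big)-\frac{aN}{2d}\log\det H ,
\]
where the last determinant is taken on $\C^d$. We have $H\ge\|H\|q$ for some minimal projection $q$, and all eigenvalues of $P_WH|_W$ are at least $1$. So \eqref{eq:stable} gives
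\[
\psi(H)\ge aN(\log\|H\|-C\log N)-\frac{aN}2\log\|H\| .
\]
As $\psi(I)=0$, the function $\psi$ attains its minimum at some $H$ of moderate norm. For a nonzero projection $q\in\cC$, the derivative of $\psi(H^{1/2}(I+uq)H^{1/2})$ at $u=0^+$ is nonnegative. It follows that
\[
\Tr(qP_{H^{1/2}W})\ge\frac{aN}{2d}.
\]

The matrix $H^{1/2}$ commutes with the pencil. Hence $H^{1/2}v$ is a kernel section, and $L_{H^{1/2}v}=H^{1/2}L_v$ has the same visible singular values as $L_v$, in the sense that the same indices are visible. For the rest of this step we replace $v$ by $H^{1/2}v$ and $W$ by $H^{1/2}W$. It remains true that $L_v$ maps $\cT$ onto $W$ with a visible lower bound, and that it vanishes on $\cK$.

Let $V=D\cT$. By \eqref{eq:taylor} and \eqref{eq:V}, the norm of $P_W^\perp M(x)P_V$ is negligible. Lemma \ref{lem:rigid}, with $\theta=a/(2d)$, gives $\Tr(P_W^\perp\Psi(P_V))\ge c_2N$. Let $y$ be uniform on the unit sphere of $V$, and put $Z=P_W^\perp L_y|_\cK$. Since $aN\le\dim V\le n$ and $\cK$ has codimension at most $n$, Lemma \ref{lem:random} gives
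\[
E\|Z\|_2^2\ge c_2/d-o(1),\qquad E\|Z\|_4^4\le C/N .
\]
Also $\|Z\|_2\le C$ always. By Markov's inequality, some $y$ satisfies both $\|Z\|_2^2\ge c$ and $\|Z\|_4^4\le C/N$. By \eqref{eq:eff}, $s_{c_3N}(Z)$ is then visible. The constant $c_3$ depends only on the tuple and on $a$.

Write $y=Dh$ with $h$ moderate, and let $\delta=N^{-p}$ with $p$ large. As a map from $\cT\oplus\cK$ to $W\oplus W^\perp$, the matrix $L_{v(x+\delta h)}$ has the form
\[
\begin{pmatrix}L_v|_\cT+O(N^C\delta)&O(N^C\delta)\\ O(N^C\delta)&\delta Z+O(N^C\delta^2)\end{pmatrix}.
\]
The upper left block has a moderate inverse. Block elimination, by matrices close to the identity, leaves this block and the Schur complement $\delta Z+O(N^C\delta^2)$. For large $p$, the singular value of index $\dim W+c_3N$ is therefore visible.
\end{proof}

For symmetric pencils the conclusion of Lemma \ref{lem:large} is impossible.

\begin{lemma}\label{lem:sym}
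Suppose that there is an invertible $Q\in M_d(\C)$ such that $QM(w)$ is symmetric for all $w$. Then no kernel section has $s_{3n/4}(L_v)$ visible.
\end{lemma}

\begin{proof}
Let $v_i$ and $v_{ij}$ denote the partial derivatives of $v$ at $x$. We write $\approx$ for equality up to a negligible error. Differentiating $Mv\approx0$ gives
\[
B_iv+Mv_i\approx0,\qquad B_iv_j+B_jv_i+Mv_{ij}\approx0 .
\]
Multiply the second relation on the left by $v^tQ$. Since $QM$ and all the $QB_i$ are symmetric, we obtain
\[
(QB_iv)^tv_j+(QB_jv)^tv_i\approx0 .
\]
By the first relation, each of the two terms is $\approx-v_i^tQMv_j$. So each is negligible, and therefore the matrix $(QL_v)^tD$ has negligible norm.

Suppose that $s_{3n/4}(L_v)$ is visible. Then so are $s_{3n/4}(QL_v)$ and, by \eqref{eq:taylor}, $s_{3n/4}(D)$. The leading left singular space of $D$ and the leading right singular space of $(QL_v)^t$ are subspaces of $\C^n$ of dimension at least $3n/4$, so they intersect nontrivially. Hence $\|(QL_v)^tD\|$ is visible, a contradiction.
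\end{proof}

\section{Main results}

\begin{thm}\label{thm:lsv}
Let $X_1,\dots,X_r$ be an expanding family, and let $A_1,\dots,A_r\in M_d(\C)$. There is a constant $C$ such that
\[
P\Big(\Big\|\Big(I+\sum_kA_k\otimes X_k\Big)^{-1}\Big\|>N^C\Big)\le CN^{-2}.
\]
\end{thm}

\begin{proof}
In a suitable basis the tuple $A$ is block triangular with irreducible diagonal blocks. When $\max_k\|X_k\|\le3$, the norm of $M(g)^{-1}$ is bounded by a fixed polynomial in the norms of the inverses of the diagonal blocks. So we may assume that $A$ is irreducible and nonzero.

Apply Lemma \ref{lem:poly}, with $K=N^{14}$, to $\det M$ and to the adjugate $\adj M$. These polynomials are nonzero, since $M(0)=I$. Let $\Omega_N$ be the event that both conclusions hold, that $\det M(g)\ne0$, and that $\max_k\|X_k\|\le3$. By \eqref{eq:norm}, its complement has probability $O(N^{-2})$. We show that $\sup_{\Omega_N}\|M(g)^{-1}\|$ is moderate.

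If it is not, there are points $x=x_N\in\Omega_N$, along a subsequence, for which $1/\|M(x)^{-1}\|$ is negligible. Put
\[
Y(w)=\frac{\adj M(w)}{\|\adj M(x)\|},\qquad|w-x|\le N^{-14}.
\]
Then $\|Y(x)\|=1$ and $\|Y(w)\|\le e\sqrt n$. Moreover, $M(w)Y(w)=Y(w)M(w)$ is a scalar of modulus at most $e/\|M(x)^{-1}\|$. So for every unit vector $\xi$, the map $Y(w)\xi$ is a kernel section of $M$, and $Y(w)^t\xi$ is a kernel section of $M^t$.

The matrix $M^t$ is the pencil of the irreducible tuple $A'_k=\epsilon_kA_k^t$. If $A'_k=QA_kQ^{-1}$ for all $k$, then $Q^{-1}Q^t$ commutes with $A$, so $Q^t=\pm Q$ by Schur's lemma. This leaves three cases. In each we construct a standard pencil $\widehat M$ satisfying the hypothesis of Lemma \ref{lem:sym}, and a kernel section $\widehat v$ of $\widehat M$ satisfying the hypothesis of Lemma \ref{lem:large}. The two lemmata then contradict each other.

\emph{Case 1: $A'$ is not similar to $A$.} Take $\widehat M=M\oplus M^t$. It becomes symmetric when the two block rows are exchanged. Choose kernel sections $v$ of $M$ and $u$ of $M^t$ that have norm $1$ at $x$. Apply Lemma \ref{lem:small}, with $v_0=0$, to one and then to the other. The minimal projections of $\cC$ are the two coordinate projections, so $\widehat v=(v,u)$ is as required.

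\emph{Case 2: $Q^t=Q$.} Here $QM$ is symmetric. Take $\widehat M=M$ and a kernel section of norm $1$ at $x$, and apply Lemma \ref{lem:small} with $v_0=0$.

\emph{Case 3: $Q^t=-Q$.} Here $QM$ is antisymmetric. Take $\widehat M=M\oplus M$. It becomes symmetric after multiplication by $\left(\begin{smallmatrix}0&Q\\-Q&0\end{smallmatrix}\right)$. The matrix $Y(x)Q^{-1}$ is a multiple of $(QM(x))^{-1}$, so it is antisymmetric, and its singular values come in equal pairs. Hence $s_2(Y(x))\ge c$. We can therefore choose kernel sections $v_1,v_2$ of $M$ that are orthonormal at $x$.

Apply Lemma \ref{lem:small} first with $v=v_1$, $v_0=0$ and $a=c_1$. Apply it again with $v=v_2$, $v_0=v_1$ and $a=c_1/2$. After these displacements,
\[
\inf_{|\beta_1|^2+|\beta_2|^2=1}s_{c_1N/2}(L_{\beta_1v_1+\beta_2v_2})\quad\text{is visible}.
\]
Indeed, the first application covers $|\beta_2|\le N^{-C}$ for a suitable $C$, and the second covers the remaining values. This is the hypothesis of Lemma \ref{lem:large} for $\widehat v=(v_1,v_2)$.
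\end{proof}

\begin{thm}\label{thm:main}
Let $X=(X_1,\dots,X_r)$ be an expanding family, and let $S=(S_1,\dots,S_r)$ be a free semicircular family of variance $1$. Let $p$ be a noncommutative polynomial with coefficients in $M_{d_0}(\C)$. Then, almost surely,
\[
\mu_{p(X)}\longrightarrow\mu_{p(S)}\qquad\text{weakly as }N\to\infty .
\]
Moreover, for every $z$ that is not an eigenvalue of $p(0)$, almost surely
\begin{equation}\label{eq:det}
\frac1{d_0N}\log|\det(p(X)-z)|\longrightarrow\log\Delta(p(S)-z).
\end{equation}
\end{thm}

\begin{proof}
We first prove that every pencil satisfies
\begin{equation}\label{eq:pencil}
\frac1{dN}\log|\det M(g)|\longrightarrow\log\Delta\Big(I+\sum_kA_k\otimes S_k\Big)\qquad\text{almost surely}.
\end{equation}
Write
\[
H(X)=\begin{pmatrix}0&M(g)\\M(g)^*&0\end{pmatrix}=a_0\otimes I+\sum_ka_k\otimes X_k ,
\]
where the $a_k$ are Hermitian. Let $\nu_N$ and $\nu$ be the spectral distributions of $H(X)$ and $H(S)$. Let $m_N(\zeta)$ and $m_\infty(\zeta)$ be their integrals against $(u-\zeta)^{-1}$, and put $\eta=\operatorname{Im}\zeta>0$.

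Take GUE matrices $G_1,\dots,G_r$, independent of each other and of $X$. Let $R_\theta$ be the resolvent of $H(\sqrt\theta X+\sqrt{1-\theta}\,(G_k)_k)$ at $\zeta$. Let $\mathcal E_{kl}(B)$ be the difference appearing in condition (iii). Gaussian integration by parts gives
\[
\frac d{d\theta}E\tr R_\theta=\sum_{k,l}E\tr\big(R_\theta^2\,a_k\,(\id\otimes\mathcal E_{kl})(R_\theta)\,a_l\big).
\]
By (iii) and the Cauchy--Schwarz inequality, this is $O(\lambda\eta^{-3})$. By \cite[Theorem 5.7]{HT}, we have $|E\tr R_0-m_\infty(\zeta)|\le CN^{-2}\eta^{-7}$ for bounded $\zeta$. By \eqref{eq:psi}, $m_N(\zeta)$ is a Lipschitz function of $g$ with constant $C\lambda\eta^{-2}N^{-1/2}$. So it deviates from its mean by more than $\lambda\eta^{-2}$ with probability at most $Ce^{-cN}$.

Put $\eta_N=\lambda^{1/8}$. A union bound over a polynomially fine grid and the Borel--Cantelli lemma show that, almost surely, $\nu_N\to\nu$ weakly and, for large $N$,
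\begin{equation}\label{eq:rate}
\sup_{\eta_N\le\eta\le1}|m_N(i\eta)-m_\infty(i\eta)|\le C\eta_N .
\end{equation}
By \eqref{eq:norm} and Theorem \ref{thm:lsv}, we may also assume that $\nu_N$ is supported in $\{N^{-C}\le|u|\le C\}$ for large $N$.

Let $F_N(\eta)=\frac12\int\log(u^2+\eta^2)\,d\nu_N(u)$, and define $F$ from $\nu$ in the same way. Then \eqref{eq:pencil} says that $F_N(0)\to F(0)$. We have $F_N(1)\to F(1)$ and $F_N'(\eta)=\operatorname{Im}m_N(i\eta)$. So \eqref{eq:rate} gives $F_N(\eta_N)-F(\eta_N)\to0$, and therefore $F_N(\eta_N)\to F(0)$. If $F(0)=-\infty$ we are done, since $F_N(0)\le F_N(\eta_N)$.

Otherwise $\log|u|$ is $\nu$-integrable, so $\nu([-\epsilon,\epsilon])=o(1/\log(1/\epsilon))$ as $\epsilon\to0$. We use the inequality
\[
\log(1+y)\le\big(1+\log(1+y)\big)\frac y{1+y}
\]
with $y=\eta_N^2/u^2\le N^{2C}$. Together with \eqref{eq:rate}, it gives
\[
\begin{aligned}
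0\le F_N(\eta_N)-F_N(0)&\le C\log N\cdot\eta_N\operatorname{Im}m_N(i\eta_N)\\
&\le C\log N\big(\nu([-\eta_N^{1/2},\eta_N^{1/2}])+\eta_N\big)\longrightarrow0 .
\end{aligned}
\]
This proves \eqref{eq:pencil}.

We pass to polynomials by Higman's identity
\[
\begin{pmatrix}f+ab&0\\0&1\end{pmatrix}=\begin{pmatrix}1&-a\\0&1\end{pmatrix}\begin{pmatrix}f&a\\-b&1\end{pmatrix}\begin{pmatrix}1&0\\b&1\end{pmatrix}.
\]
Repeated use of it gives $(p-z)\oplus I=U\Lambda U'$. Here $\Lambda$ has degree at most one, and $U,U'$ are products of unipotent triangular polynomial matrices. These factors have determinant $1$ when evaluated at $X$, and Fuglede--Kadison determinant $1$ when evaluated at $S$. If $z$ is not an eigenvalue of $p(0)$, then $\Lambda(0)$ is invertible and $\Lambda(0)^{-1}\Lambda$ is a pencil. So \eqref{eq:det} follows from \eqref{eq:pencil}.

By Fubini's theorem, almost surely \eqref{eq:det} holds for almost every $z$. By \eqref{eq:norm}, the measures $\mu_{p(X)}$ are eventually supported in a fixed disc. Their logarithmic potentials are therefore bounded in $L^2_{\mathrm{loc}}(\C)$, and so the convergence in \eqref{eq:det} holds in $L^1_{\mathrm{loc}}(\C)$. Taking Laplacians gives $\mu_{p(X)}\to\mu_{p(S)}$.
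\end{proof}

We now turn to entry permutations. Recall that $(G^\sigma)^*=G^{t\circ\sigma\circ t}$. Given an involution $\phi$ of $[N]$, possibly the identity, put $\vartheta(i,j)=(\phi(j),\phi(i))$.

\begin{cor}\label{cor:perm}
For each $N$, let $\sigma_1,\dots,\sigma_r$ be permutations of $[N]^2$. Suppose that the maps $\sigma\mapsto t\circ\sigma\circ t$ and $\sigma\mapsto\sigma\circ\vartheta$ permute them, in a way that does not depend on $N$. Suppose also that there is $\beta>0$ such that, for all $k\ne l$ and $i,i'\in[N]$,
\begin{itemize}
\item[(a)] $\#\{(j,j'):\sigma_k(i,j)=\sigma_l(i',j')\}\le N^{1-\beta}$;
\item[(b)] $\#\{(j,j'):\sigma_k(i,j)=\sigma_l(j',j)\}\le N^{1-\beta}$.
\end{itemize}
Then for every polynomial $p$, the eigenvalue distribution of $p(G^{\sigma_1},\dots,G^{\sigma_r})$ converges almost surely to the Brown measure of $p(c_1,\dots,c_r)$. Here $c_k$ is semicircular if $\sigma_k$ commutes with $t$. Otherwise $c_k$ is circular, and $c_k^*=c_l$ for $\sigma_l=t\circ\sigma_k\circ t$. All variances are $1$, and the distinct sets $\{c_k,c_k^*\}$ are free.
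\end{cor}

\begin{proof}
We have $E|\Tr(G^{\sigma_k}B)|^2=\|B\|_2^2/N$. Put $\Psi_{kl}(B)=E[G^{\sigma_k}B(G^{\sigma_l})^*]$, so that
\[
[\Psi_{kl}(B)]_{ii'}=\frac1N\sum_{(j,j'):\ \sigma_k(i,j)=\sigma_l(i',j')}B_{jj'} .
\]
Thus $\Psi_{kk}(B)=\tr(B)I$. For $k\ne l$, the map $\Psi_{kl}$ is given by a nonnegative $N^2\times N^2$ matrix. Its row sums are at most $N^{-\beta}$ by (a), and its column sums are at most $1$. By Schur's test, $\|\Psi_{kl}(B)\|_2\le N^{-\beta/2}\|B\|_2$. By (b), the row and column sums of $\Psi_{kl}(I)$ are at most $N^{-\beta}$. Hence $\|\Psi_{kl}(I)\|\le N^{-\beta}$.

On the coefficient space $\C^r$, taking adjoints acts as an antiunitary involution, and $\vartheta$ acts as a unitary involution that commutes with it. So there is a fixed unitary matrix $(u_{kl})$ such that each $X_k=\sum_lu_{kl}G^{\sigma_l}$ is Hermitian and satisfies $X_k^\vartheta=\pm X_k$. By the estimates above, these matrices satisfy (i)--(iii) for any $\alpha<\min(\beta,1)/2$.

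Let $F$ be the permutation matrix of $\phi$, so that $B^\vartheta=FB^tF$. Let $U$ be a symmetric unitary square root of $F$. Then $(U^*BU)^t=U^*B^\vartheta U$ for every $B$. Hence the matrices $U^*X_kU$ form an expanding family. Apply Theorem \ref{thm:main}, and put $c_l=\sum_k\overline{u_{kl}}S_k$.
\end{proof}

Condition (a) says that the rows of two different rearrangements share few entries. Condition (b) is a version, uniform in $i$ and with a rate, of the counting conditions in \cite[Theorem 3.2]{Popa}.

Let $N=b^q$, and write indices as $i=(i_1,\dots,i_q)\in[b]^q$. For $J\subset[q]$, the partial transpose $\Gamma_J$ exchanges $i_a$ and $j_a$ for all $a\in J$. For $q=2$, put $\Gamma=\Gamma_{\{2\}}$, and define the mixing map by
\[
\mathcal M(i_1,i_2,j_1,j_2)=(i_1,j_1,i_2,j_2).
\]

\begin{cor}\label{cor:tensor}
Fix $q$ and let $b\to\infty$.
\begin{itemize}
\item[1.] The eigenvalue distribution of any polynomial in the $2^q$ partial transposes $G^{\Gamma_J}$ converges almost surely to the Brown measure of the same polynomial in free semicircular elements.
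\item[2.] For $q=2$, the eigenvalue distribution of $p(G,G^\Gamma,G^{\mathcal M},(G^{\mathcal M})^*)$ converges almost surely to the Brown measure of $p(S_1,S_2,c,c^*)$, for every polynomial $p$. Here $S_1,S_2$ are semicircular, $c$ is circular, and the three elements are $*$-free.
\end{itemize}
\end{cor}

\begin{proof}
Each of these permutations distributes the $2q$ digits of $(i,j)$ among the $2q$ slots of an entry of $G$. Let $R_\sigma$ be the set of the $q$ slots that receive the digits of $i$.

If $R_\sigma\ne R_\tau$, then the pair $\sigma,\tau$ satisfies (a) and (b) with the bound $N/b$. In (a), at least $q+1$ slots have prescribed values. In (b), a slot of $R_\sigma\setminus R_\tau$ prescribes one digit of $j$, and $j$ determines $j'$.

For part 1, take $\phi=\id$. Each $\Gamma_J$ commutes with $t$, we have $\Gamma_J\circ t=\Gamma_{[q]\setminus J}$, and the sets $R_{\Gamma_J}$ are distinct.

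For part 2, take $\phi(i_1,i_2)=(i_2,i_1)$, and consider the six permutations
\[
\id,\quad\vartheta,\quad\Gamma,\quad\Gamma\circ\vartheta,\quad\mathcal M,\quad\mathcal M\circ\vartheta .
\]
The first four commute with $t$, and $\mathcal M\circ\vartheta=t\circ\mathcal M\circ t$. Their sets $R_\sigma$ are $\{1,2\}$, $\{3,4\}$, $\{1,4\}$, $\{2,3\}$, $\{1,3\}$ and $\{2,4\}$. These are distinct, so Corollary \ref{cor:perm} applies.
\end{proof}

For example, $(G+iG^\Gamma)/\sqrt2$ obeys the circular law. The eigenvalues of $GG^\Gamma$ have the limiting density $1/(2\pi|z|)$ on the unit disc, which is the Brown measure of the $R$-diagonal element $S_1S_2$ by the formula of \cite{HL}.

\section{Remarks}

We first show that the conditions which give freeness of moments do not give convergence of eigenvalues. The example uses the parity obstruction in Tutte's theorem on perfect matchings \cite{Tutte}.

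\begin{remark}\label{rem:counter}
Theorem \ref{thm:main} is false without condition \emph{(iii)}. More precisely, let $\alpha<1/4$. Along a sequence of dimensions there are families $X_1,\dots,X_4$ satisfying \emph{(i)} and \emph{(ii)} such that
\[
Z=\tfrac12(X_1+X_2+iX_3+iX_4)
\]
converges in $*$-moments to a circular element, while all but $o(N)$ of the eigenvalues of $Z$ are equal to $0$.
\end{remark}

\begin{proof}
Let $b\ge3$ be odd, let $\ell=\lceil b^{1+\epsilon}\rceil$ with $\epsilon>0$, and put $N=2b^2+2\ell b$. Divide $[N]$ into blocks of size $b$, named
\[
O_1,\dots,O_b,\qquad L_1,R_1,\dots,L_\ell,R_\ell,\qquad O'_1,\dots,O'_b .
\]
Let $Y$ be antisymmetric, with independent, centered, rotation invariant complex Gaussian entries above the diagonal. Their variance is $1/(b-1)$ inside each $O_i$ and each $O'_i$. It is $1/b$ between $L_j$ and $R_j$, and it is $0$ elsewhere.

Choose a perfect matching of $[N]$ as follows. Match $R_j$ with $L_{j+1}$ for $j<\ell$. Match the $b$ points of $L_1$ with one point from each $O_i$, and the $b$ points of $R_\ell$ with one point from each $O'_i$. Match the remaining $b-1$ points of each $O_i$ and each $O_i'$ among themselves. Let $J$ be an antisymmetric signed permutation matrix supported on this matching, and put $Z=J^{-1}Y$.

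The Pfaffian of $Y-zJ$ is a sum over the perfect matchings of the graph formed by the nonzero entries of $Y$ and $J$. Each $O_i$ has odd size, and exactly one edge leaves it. So every perfect matching uses that edge, and these edges cover $L_1$. The points of $R_1$ must then be matched with $L_2$, those of $R_2$ with $L_3$, and so on. Thus every term of the Pfaffian uses at least $(\ell+1)b$ entries of $zJ$ that lie outside the support of $Y$. It follows that
\[
\det(Z-z)=\operatorname{Pf}(Y-zJ)^2\quad\text{is divisible by }z^{2(\ell+1)b}.
\]
So $Z$ has at most $2b^2=o(N)$ nonzero eigenvalues.

On the other hand, $E[ZZ^*]=E[Z^*Z]=I$ and $E[Z\otimes Z]=0$. Since $J$ has zero diagonal, a direct computation gives $\|E[Z\overline Z]\|\le1/(b-1)$. Also $E|\Tr(ZB)|^2\le2\|B\|_2^2/(b-1)$. Let $X_1,X_2$ be the symmetric and antisymmetric parts of $Z+Z^*$, and let $X_3,X_4$ be those of $(Z-Z^*)/i$. These four matrices satisfy (i) and (ii) with $\lambda=Cb^{-1/2}$. This is at most $N^{-\alpha}$ for large $b$, if $\epsilon$ is small.

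Finally, expand the expected normalized trace of a word of length $2k$ in $Z$ and $Z^*$ by Wick's formula. A non-crossing pairing contributes $1$ if each of its blocks joins $Z$ to $Z^*$, and $0$ otherwise. Each row and column of $Z$ has at most $b$ nonzero entries, and each entry is correlated with at most two entries of $Z^*$. So, as in \cite[Lemma 2.3]{Popa}, a crossing pairing admits only $O(Nb^{k-1})$ choices of indices, and it contributes $O(1/b)$. Hence $Z$ converges in $*$-moments to a circular element, whose Brown measure is uniform on the unit disc.
\end{proof}

\begin{remark}\label{rem:sparse}
Theorem \ref{thm:main} also applies to sparse matrices. Fix $\beta>0$. Take a simple $b$-regular graph on $[N]$ with $b\ge N^\beta$, whose nontrivial adjacency eigenvalues have modulus at most $bN^{-\beta}$. Let $X_1,\dots,X_r$ be independent Hermitian matrices, each symmetric or antisymmetric. Suppose that their entries above the diagonal are independent centered Gaussian variables, of variance $1/b$ on the edges of the graph, and that all entries outside the edges vanish. Then the family is expanding.
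\end{remark}

\begin{proof}
Let $\mathcal A$ be the adjacency matrix. The matrix $E[X_kBX_k]$ is the sum of two terms. The first is diagonal, with entries $b^{-1}\sum_j\mathcal A_{ij}B_{jj}$. The second has entries $\epsilon_kb^{-1}\mathcal A_{ij}B_{ji}$. The mixed terms with $k\ne l$ vanish. So (ii) holds exactly, and (iii) holds with the bound $N^{-\beta}+1/b$. Condition (i) holds with $\lambda^2=2/b$.
\end{proof}

Corollary \ref{cor:perm} does not cover every family shown to be asymptotically free in \cite{Popa}. It requires polynomial rates, and it excludes pairs such as the identity and $(i,j)\mapsto(\phi(i),\psi(j))$, which have the same rows up to relabelling. We do not know whether the eigenvalues converge to the Brown measure for all the families of \cite[Theorem 3.2]{Popa}. We also do not know whether condition (iii) can be omitted when $\alpha>1/4$.

\end{document}
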